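\documentclass[12pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4}
\numberwithin{equation}{section}

\newcommand{\mF}{\mathcal{F}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\R}{\mathbf{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Positive scalar curvature on foliations]{Positive scalar curvature on foliations: a short proof in the enlargeable case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a foliation on an enlargeable Riemannian manifold $M$, which may be noncompact and incomplete. Su and Zhang proved that the leafwise scalar curvature has no positive lower bound if $TM$ or $F$ is spin. We give a short proof which treats both cases at once. It uses one ordinary twisted Dirac operator on a closed manifold. The foliation enters through a change of coordinates and an inequality for the matrix logarithm.
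\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Lichnerowicz \cite{L63} discovered that the $\widehat A$-genus obstructs positive scalar curvature on closed spin manifolds. On a closed oriented foliated manifold, it also obstructs positive scalar curvature along the leaves. This was shown by Connes \cite{Co86} when the foliation is spin, and by Zhang \cite{Z17} when the manifold is spin. The present paper concerns the foliated version of a second classical obstruction, the enlargeability of Gromov and Lawson \cite{GL83}.

A Riemannian manifold $(M,g^{TM})$ of dimension $n$ is \emph{enlargeable} if, for each $\varepsilon>0$, some oriented covering of $M$ has a smooth map $f$ to the unit sphere $S^n(1)$ which is constant outside a compact set, has nonzero degree, and satisfies $|f_*v|\leq\varepsilon|v|$ for the lifted metric. Given an integrable subbundle $F\subseteq TM$ with a Euclidean metric $g^F$, we write $k^F\in C^\infty(M)$ for the scalar curvature of the leaves. Spin bundles are understood to be oriented.

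Our aim is to give a simple proof of the main results of \cite{SZ}, which read as follows.

\begin{thm}[Su--Zhang]\label{t1.1}
Let $(M,g^{TM})$ be an enlargeable Riemannian manifold, not necessarily compact or complete. Let $F\subseteq TM$ be an integrable subbundle, with the metric $g^F=g^{TM}|_F$. If $TM$ or $F$ is spin, then $\inf(k^F)\leq 0$.
\end{thm}

For $F=TM$ and a complete metric, this is \cite[Theorem 7.3]{GL83}. For compact $M$ it goes back to Benameur--Heitsch \cite{BH19}, who assume that $F$ is spin with Hausdorff homotopy groupoid, and to Zhang \cite{Z19}. The case of hyper-Euclidean metrics on $\R^n$ was stated by Gromov \cite[p.~192]{Gr96}.

We obtain Theorem \ref{t1.1} by applying the following estimate to the coverings of $M$ and letting $\varepsilon\to0$.

\begin{thm}\label{t1.2}
Let $M$ be an oriented $n$-manifold and $F\subseteq TM$ an integrable subbundle with a Euclidean metric $g^F$. Assume that $TM$ or $F$ is spin. Let $f:M\to S^n(1)$ be a smooth map of nonzero degree which is constant outside a compact set, and let $\varepsilon>0$. If $|f_*v|\leq\varepsilon|v|$ for all $v\in F$, then
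\[
\inf(k^F)\leq C_n\,\varepsilon^2,
\]
where $C_n$ depends only on $n$.
\end{thm}

The proof in \cite{SZ} takes place on the Connes fibration $\mM$. It uses the sub-Dirac operators of \cite{LZ01,Z17} and imports the asymptotic formula for their squares from \cite{Z17}. The noncompactness of the base and that of the fibres are handled by two deformations and two gluings, followed by a homotopy of pseudodifferential operators. The case of spin $F$ requires a different sub-Dirac operator. Later work \cite{SWZ,SY,Ch26,CS26} gives sharp estimates and further obstructions, again by means of sub-Dirac operators.

We keep the Connes fibration and replace the rest by three observations.
\begin{enumerate}
\item In rescaled foliation coordinates, the adiabatic metrics on $\mM$ converge smoothly to the product of a leaf and a Euclidean space. Hence their scalar curvature tends to $k^F$, and no Levi-Civita connection has to be computed.
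\item The map $f$ and the fibrewise logarithm form a single slowly varying section of an almost flat bundle over $\mM$. Doubling one sublevel set of its length deals with the base and the fibres together.
\item Under either spin hypothesis, $\mM$ is itself spin once the codimension of $F$ has the right parity. One can arrange this by multiplying $M$ by a Euclidean space.
\end{enumerate}
What remains is a statement about Riemannian spin manifolds, Proposition \ref{t2.4}. It needs only the Atiyah--Singer theorem, the Clifford module description of the Bott class, and the classical Lichnerowicz formula.

Several ingredients are borrowed, although we prove what we use. The fibration and its radial vector field are due to Connes \cite[\S5]{Co86}. The metrics \eqref{2.5} are, up to scale, among those of \cite[(2.15)]{Z17}, and the idea of looking directly at their scalar curvature appears in Gromov's discussion of foliations in \cite{Gr23}. Lemma \ref{t2.2} is a matrix form of the radial estimate in \cite[Lemma 2.1]{Z17} and \cite{SY}; the inequality behind it is the exponential metric increasing property (cf.\ \cite{Bh03}). In \cite{SY,CS26} the vertical bundle is made spin by taking four copies of the fibre, and \cite{SY} then views the sub-Dirac operator as a twisted Dirac operator. The proof of Proposition \ref{t2.4} adapts the doubling and deformation argument of \cite{Z19} (see also \cite{Ce20}), with the signature grading used as in \cite{YZ}.

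\section{Proof of Theorems \ref{t1.1} and \ref{t1.2}}\label{s2}

As explained above, it suffices to prove Theorem \ref{t1.2}. Section \ref{s2.1} contains some elementary reductions. In Section \ref{s2.2} we construct a vector bundle over the Connes fibration and a section of it. In Section \ref{s2.3} we choose the Riemannian metric. Section \ref{s2.4} contains the index argument.

\subsection{Preliminary reductions}\label{s2.1}

Let $W$ be an oriented Euclidean vector bundle over an oriented manifold $X$, with $\rk(W)=\dim X$. For a smooth section $\xi$ of $W$, put
\[
K_\xi(r)=\{x\in X:|\xi(x)|\leq r\},\qquad K_\xi=K_\xi(1).
\]
We call $\xi$ \emph{essential} if $K_\xi$ is compact, the zeros of $\xi$ are nondegenerate, and the sum $\deg(\xi)$ of their signs is nonzero. This applies in particular to maps $X\to\R^{\dim X}$. Manifolds need not be connected.

Let $M$, $F$ and $f$ be as in Theorem \ref{t1.2}. We modify them in three steps, none of which produces new values of $k^F$.

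First, if $F$ is not orientable, we pass to its orientation double cover. This doubles $\deg(f)$. Thus we may assume that $F$ and $N=TM/F$ are oriented.

Next, let $x_0$ be the value of $f$ at infinity (any point if $M$ is compact). Choose a regular value $z$ of $f$ at distance more than $\pi/2$ from $x_0$. Replace $M$ by the preimage of the open hemisphere centred at $z$, and set $\phi=2\,\mathrm{pr}\circ f$, where $\mathrm{pr}$ is the orthogonal projection onto $z^\perp\cong\R^n$. The set $K_\phi$ is the preimage of a closed cap which misses $x_0$, so it is compact. Also $\deg(\phi)=\pm\deg(f)$. Hence
\begin{equation}\label{2.1}
\phi:M\to\R^{\dim M}\ \text{ is essential, and }\ |\phi_*v|\leq2\varepsilon|v|\ \text{ for } v\in F.
\end{equation}

Finally, we may replace $(M,\phi)$ by $(M\times\R^j,\phi\times\mathrm{id})$, with the same leaves in each slice $M\times\{w\}$. This preserves \eqref{2.1} and the spin hypothesis, and it increases $q=\rk(N)$ by $j$. The number
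\[
m=\rk(F)+q+\frac{q(q+1)}2
\]
increases by the odd number $2q+5$ when $q$ increases by $2$. So, for a suitable $j\in\{2,3,4,5\}$, we have that $q\geq2$, that $m$ is even, and that
\begin{equation}\label{2.2}
\text{$TM$ is spin and $q$ is even,}\quad\text{or}\quad\text{$F$ is spin and $q$ is odd.}
\end{equation}
Note that $m$ is bounded in terms of the original dimension $n$.

\subsection{The Connes fibration}\label{s2.2}

Let $\pi:\mM\to M$ be the bundle whose fibre over a point consists of all Euclidean metrics on the fibre of $N$ at that point. It is an open subset of $\Sym^2N^*$, of dimension $m$. Its vertical tangent bundle is $V=\pi^*\Sym^2N^*$, which is orientable because $N$ is. We orient $V$, and we orient $\mM$ by $T\mM\cong\pi^*TM\oplus V$.

\begin{lemma}\label{t2.1}
The manifold $\mM$ is spin.
\end{lemma}

\begin{proof}
The group $\pi_1(SO(q))$ is generated by one full turn of a coordinate plane. On $\Sym^2\R^q$, this loop turns one plane twice and $q-2$ planes once, and it fixes their orthogonal complement. This makes $q$ turns in all. A representation of $SO(q)$ lifts to the spin group when the number of turns is even. Hence $\Sym^2N$ is spin for even $q$, and $N\oplus\Sym^2N$ is spin for odd $q$. Since
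\[
T\mM\cong\pi^*\left(TM\oplus\Sym^2N\right)\cong\pi^*\left(F\oplus N\oplus\Sym^2N\right),
\]
the lemma follows from \eqref{2.2}.
\end{proof}

Let $(x,y)$ be a foliation chart of $M$, with leaves $y=\mathrm{const}$. It gives a chart $(x,y,h)$ of $\mM$, where $h$ is the positive definite matrix of a metric in the frame $\partial/\partial y$ of $N$. A change of chart has locally the form
\begin{equation}\label{2.3}
x'=x'(x,y),\qquad y'=y'(y),\qquad h'=J^{T}hJ,
\end{equation}
where $J=\partial y/\partial y'$ depends only on $y$. So the vectors $\partial/\partial x$ span a well-defined integrable subbundle $\mF\subset T\mM$. We give it the metric $g^{\mF}=\pi^*g^F$.

A vertical vector at $h$ is a symmetric matrix $u$, which transforms into $J^TuJ$. Therefore
\[
|u|_h^2=\tr\left(h^{-1}uh^{-1}u\right)
\]
defines a Euclidean metric $g^V$ on $V$. Over a chart, the map $u\mapsto h^{-1/2}uh^{-1/2}$ identifies $V$ isometrically with the trivial bundle of symmetric matrices, carrying the Hilbert--Schmidt norm. By \eqref{2.3}, the transition maps between these trivializations are locally constant along $\mF$. Thus their trivial connections agree along $\mF$.

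Patch these connections by a partition of unity to get a Euclidean connection $\nabla^V$. In each of our trivializations its connection form $\omega$ restricts to zero on the leaves of $\mF$. Hence so does $d\omega+\omega\wedge\omega$, that is,
\begin{equation}\label{2.4}
R^V(v,w)=0\qquad\text{for } v,w\in\mF.
\end{equation}

Fix a Euclidean metric $b$ on $N$. For $h\in\mM$, the endomorphism $h^{-1}b$ of $N_{\pi(h)}$ is self-adjoint and positive with respect to $h$. So
\[
\sigma(h)=-h\log\left(h^{-1}b\right)
\]
is a symmetric bilinear form, and $\sigma$ is a smooth section of $V$. In our trivializations it reads $-\log P$, where $P=h^{-1/2}bh^{-1/2}$. It vanishes exactly where $h=b$, and there its derivative along the fibre is the identity. Moreover, $|\sigma(h)|\leq R$ implies $e^{-R}b\leq h\leq e^Rb$.

The point of the next lemma is that the bound holds on the entire fibres.

\begin{lemma}\label{t2.2}
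There is $L>0$ such that $|\nabla^V_v\sigma|\leq L|v|$ for all $v\in\mF$ over $\pi^{-1}(K_\phi)$.
\end{lemma}

\begin{proof}
Work in a chart, and let a dot denote the derivative along $v$, so that $\dot h=0$. Differentiating $\log P=\int_0^\infty\big((1+r)^{-1}-(P+r)^{-1}\big)\,dr$ gives
\[
-\nabla^V_v\sigma=\int_0^\infty(P+r)^{-1}\dot P\,(P+r)^{-1}\,dr.
\]
At the given point, take an orthonormal eigenbasis of $P$, with eigenvalues $\lambda_i$. The $(i,j)$ entry of the integral is $\dot P_{ij}\int_0^\infty(\lambda_i+r)^{-1}(\lambda_j+r)^{-1}dr$. By the Cauchy--Schwarz inequality, its absolute value is at most $|\dot P_{ij}|(\lambda_i\lambda_j)^{-1/2}$. Since $P^{-1}\dot P=h^{1/2}b^{-1}\dot b\,h^{-1/2}$, we get
\[
\left|\nabla^V_v\sigma\right|^2\leq\sum_{i,j}\frac{\dot P_{ij}^2}{\lambda_i\lambda_j}
=\tr\big((P^{-1}\dot P)^2\big)=\tr\big((b^{-1}\dot b)^2\big).
\]
The last expression does not involve $h$, and by \eqref{2.3} it is independent of the chart. It is a smooth quadratic form in $\pi_*v\in F$, so it is bounded on unit vectors over the compact set $K_\phi$.
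\end{proof}

Now let $W=\R^{\dim M}\oplus V$, with the connection $\nabla^W=d\oplus\nabla^V$, and set
\[
\xi=\left(\phi\circ\pi,\ \frac{\varepsilon}{L}\,\sigma\right)\in\Gamma(W).
\]
The closed set $K_\xi$ lies in $\pi^{-1}(K_\phi)\cap\{|\sigma|\leq L/\varepsilon\}$, so it is compact. The zeros of $\xi$ are the points $h=b$ over the zeros of $\phi$. At such a point the derivative of $\xi$ is block triangular, with diagonal blocks $\phi_*$ and $(\varepsilon/L)\,\mathrm{Id}_V$. Therefore $\xi$ is essential, with $\deg(\xi)=\deg(\phi)$. By \eqref{2.1} and Lemma \ref{t2.2},
\begin{equation}\label{2.4a}
\left|\nabla^W_v\xi\right|\leq3\varepsilon|v|\qquad\text{for $v\in\mF$ over $K_\xi$.}
\end{equation}

\subsection{The adiabatic limit}\label{s2.3}

Choose a complement $H$ of $\mF\oplus V$ in $T\mM$. Then $H\cong\pi^*N$ carries the tautological metric $g^H$, equal to $h$ at the point $h$. For $0<t\leq1$, consider the Riemannian metric
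\begin{equation}\label{2.5}
g_t=g^{\mF}\oplus\frac{g^V}{t^2}\oplus\frac{g^H}{t^4}
\end{equation}
on $\mM$, and let $k_t$ be its scalar curvature.

\begin{lemma}\label{t2.3}
As $t\to0$, one has $k_t\to k^F\circ\pi$ uniformly on compact subsets of $\mM$.
\end{lemma}

\begin{proof}
In a chart, $H$ is given by equations $dx+A\,dy=0$ and $dh+B\,dy=0$, where the linear maps $A$ and $B$ depend smoothly on $(x,y,h)$. Thus
\[
g_t=|dx+A\,dy|^2_{g^F(x,y)}+t^{-2}\,|dh+B\,dy|_h^2+t^{-4}\,h(dy,dy).
\]
Given $(y_0,h_0)$, substitute $y=y_0+t^2\bar y$ and $h=h_0+t\bar h$. In the coordinates $(x,\bar y,\bar h)$,
\[
g_t=|dx+t^2A\,d\bar y|^2_{g^F(x,y)}+|d\bar h+tB\,d\bar y|_h^2+h(d\bar y,d\bar y),
\]
where all coefficients are evaluated at $(x,\,y_0+t^2\bar y,\,h_0+t\bar h)$. This expression is jointly smooth in the coordinates and in the parameters $(y_0,h_0,t)$, including at $t=0$. There it equals
\[
|dx|^2_{g^F(x,y_0)}+|d\bar h|^2_{h_0}+h_0(d\bar y,d\bar y),
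\]
which is the Riemannian product of a piece of a leaf and a Euclidean space. Taking the scalar curvature at $\bar y=0$, $\bar h=0$, we see that $k_t(x,y_0,h_0)$ extends to a smooth function of $(x,y_0,h_0,t)$ whose value at $t=0$ is $k^F(x,y_0)$.
\end{proof}

We measure $\nabla^W\xi$ and the curvature $R^W$ by their operator norms on unit tangent vectors. Neither these tensors nor the compact set $K_\xi$ depend on $t$. A $g_t$-unit vector is the sum of a vector in $\mF$ of length at most $1$ and a vector of $g_1$-length at most $t$. So \eqref{2.4} and \eqref{2.4a} give
\begin{equation}\label{2.6}
\left|\nabla^W\xi\right|_{g_t}\leq3\varepsilon+O(t),\qquad\left|R^W\right|_{g_t}=O(t)\qquad\text{uniformly on $K_\xi$.}
\end{equation}

\subsection{A deformed Dirac operator on a closed manifold}\label{s2.4}

The following statement involves no foliation and no completeness assumption.

\begin{prop}\label{t2.4}
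Let $X$ be a Riemannian spin manifold of even dimension $m$, with scalar curvature $k^{TX}$. Let $W$ be an oriented Euclidean vector bundle of rank $m$ over $X$, with a Euclidean connection and an essential section $\xi$. Suppose that $|\nabla^W\xi|\leq\eta$ and $|R^W|\leq\eta^2$ on $K_\xi$ for some $\eta>0$. Then
\[
\min_{K_\xi}k^{TX}\leq c_m\,\eta^2,
\]
where $c_m$ depends only on $m$.
\end{prop}

This implies Theorem \ref{t1.2}. Indeed, by Lemma \ref{t2.1} and \eqref{2.6}, the proposition applies to $(\mM,g_t)$ with $\eta=4\varepsilon$ for all small $t$. It gives $\min_{K_\xi}k_t\leq16c_m\varepsilon^2$. Letting $t\to0$ and using Lemma \ref{t2.3}, we get $\inf(k^F)\leq16c_m\varepsilon^2$, and $m$ is bounded in terms of $n$.

\begin{proof}[Proof of Proposition \ref{t2.4}]
After multiplying the metric of $X$ by $\eta^2$, we may assume that $\eta=1$. The positive constants $C,C_1,C_2,C_3$ below depend only on $m$.

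\smallskip
\noindent\emph{Step 1. The twisting bundle.}
Let $E=\mathrm{Cl}(W)\otimes\mathbf{C}$ be the complexified Clifford algebra bundle of $W$, with the induced metric and connection $\nabla^E$. Then $|R^E|\leq C$ on $K_\xi$. Left multiplication by the complex volume element defines a parallel orthogonal grading $E=E_+\oplus E_-$. For $w\in W$, let $\widehat c(w)$ be left multiplication by $\sqrt{-1}\,w$. It is odd and self-adjoint, and $\widehat c(w)^2=|w|^2$.

Fix a smooth function $a:[0,\infty)\to(0,\infty)$ with $a(r)=r^{-1/2}$ for $r\geq\frac14$, and set
\[
\Phi=a\left(|\xi|^2\right)\widehat c(\xi).
\]
Then $\Phi$ is invertible away from the zeros of $\xi$, and $\Phi^2=1$ outside $K_\xi(\frac12)$. Since $[\nabla^E,\widehat c(\xi)]=\widehat c(\nabla^W\xi)$, we have $|[\nabla^E,\Phi]|\leq C$ on $K_\xi$.

\smallskip
\noindent\emph{Step 2. The double.}
Choose a regular value $r_0\in(\frac34,1)$ of $|\xi|$. Let $Y$ be the double of $\Omega=K_\xi(r_0)$. It is a closed spin manifold. We regard $\Omega$ and its subsets as lying in the first half of $Y$, and we extend the metric of $\Omega$ to $Y$ in any way.

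Extend the Hermitian bundle $E_-|_\Omega$ to $Y$ by doubling. Over $\Omega\setminus K_\xi(\frac12)$, the unitary map $\Phi:E_+\to E_-$ identifies $E$ with $E_-\oplus E_-$, and $\Phi$ becomes the interchange of the two summands. We use this description to extend $E$ and $\Phi$ to $Y$. Then
\begin{equation}\label{2.7}
\Phi^2=1\qquad\text{on } Y\setminus K_\xi(\tfrac12).
\end{equation}
On this set, let $\nabla'$ be the direct sum of two copies of a Hermitian connection on $E_-$, so that $[\nabla',\Phi]=0$.

Take a smooth function $\rho:Y\to[0,1]$ which is supported in the interior of $\Omega$ and equals $1$ on $K_\xi(\frac34)$. Then $\nabla=\rho\nabla^E+(1-\rho)\nabla'$ is a Hermitian connection on $E$ over $Y$ which preserves the grading, and
\begin{equation}\label{2.8}
\big|[\nabla,\Phi]\big|=\rho\,\big|[\nabla^E,\Phi]\big|\leq C\qquad\text{on } Y.
\end{equation}

\smallskip
\noindent\emph{Step 3. The index.}
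Let $D$ be the Dirac operator of $Y$ twisted by $(E,\nabla)$. It acts on $S(TY)\otimes E$ and is odd for the total grading. By the Atiyah--Singer theorem \cite{AS68},
\[
\ind(D_+)=\left\langle\widehat A(TY)\left(\ch(E_+)-\ch(E_-)\right),[Y]\right\rangle.
\]
Since $\Phi:E_+\to E_-$ is invertible off the zeros of $\xi$, the class $[E_+]-[E_-]$ is a sum of classes supported in small balls around these zeros. Each fibre of $E$ over $\Omega$ is a sum of $2^{m/2}$ copies of the graded spinor module of $\R^m$. Clifford multiplication on that module represents the Bott generator of the compactly supported $K$-theory of $\R^m$, whose Chern character has integral $\pm1$ (see \cite{ABS64} or \cite[Ch.~I, \S9]{LM89}). Near each zero, our class is thus $2^{m/2}$ times the pullback of this generator by the local diffeomorphism $\xi$. Therefore
\begin{equation}\label{2.9}
\ind(D_+)=\pm2^{m/2}\deg(\xi)\neq0.
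\end{equation}

\smallskip
\noindent\emph{Step 4. The estimate.}
Let $\Phi$ act on $S(TY)\otimes E$ as $\tau\otimes\Phi$, where $\tau$ is the grading of $S(TY)$. It is then odd and self-adjoint, and it anticommutes with Clifford multiplication by $TY$. By \eqref{2.8}, $D\Phi+\Phi D$ is a bundle endomorphism of norm at most $C_1$.

Put $T=2C_1$. A term of order zero does not change the index, so by \eqref{2.9} there is a smooth section $s$ with $(D+T\Phi)s=0$ and $L^2$-norm $\|s\|=1$. Expanding $\|(D+T\Phi)s\|^2=0$, we find
\[
\|Ds\|^2+T^2\|\Phi s\|^2\leq C_1T=\frac{T^2}2.
\]
Hence $\|Ds\|\leq T$ and $\|\Phi s\|^2\leq\frac12$. By \eqref{2.7}, at least half of the mass of $|s|^2$ lies in $K_\xi(\frac12)$.

Let $\chi:Y\to[0,1]$ be a fixed smooth function of $|\xi|$ which equals $1$ on $K_\xi(\frac12)$ and vanishes outside $K_\xi(\frac23)$. Then $|d\chi|\leq C$, and so
\begin{equation}\label{2.10}
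\|\chi s\|^2\geq\frac12,\qquad\|D(\chi s)\|\leq\|Ds\|+\sup|d\chi|\leq C_2.
\end{equation}
Near the support of $\chi$, the metric and the connection are the original ones. There the Lichnerowicz formula \cite[Ch.~II, Theorem 8.17]{LM89} reads
\[
D^2=\nabla^*\nabla+\frac{k^{TX}}4+\frac12\sum_{i,j}c(e_i)c(e_j)\otimes R^E(e_i,e_j),
\]
where $(e_i)$ is an orthonormal frame, and the last term has norm at most $C_3$. Consequently
\[
\|D(\chi s)\|^2\geq\left(\frac14\min_{K_\xi}k^{TX}-C_3\right)\|\chi s\|^2.
\]
Together with \eqref{2.10}, this gives $\min_{K_\xi}k^{TX}\leq8C_2^2+4C_3$.
\end{proof}

The proofs of Theorems \ref{t1.1} and \ref{t1.2} are now complete.

\begin{rem}\label{t2.5}
Curvature bounds are used only on the compact set $K_\xi$, which is why completeness plays no role. Theorem \ref{t1.2} also shows that, in Theorem \ref{t1.1}, the maps to the sphere need only contract along the leaves, as observed in \cite{SZ}, and that the spin hypothesis need only hold on the coverings.
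\end{rem}

\begin{thebibliography}{99}

\bibitem{ABS64} M. F. Atiyah, R. Bott and A. Shapiro, Clifford modules. \emph{Topology} 3 (1964), suppl.~1, 3--38.

\bibitem{AS68} M. F. Atiyah and I. M. Singer, The index of elliptic operators III. \emph{Ann. of Math.} 87 (1968), 546--604.

\bibitem{BH19} M.-T. Benameur and J. L. Heitsch, Enlargeability, foliations, and positive scalar curvature. \emph{Invent. Math.} 215 (2019), 367--382.

\bibitem{Bh03} R. Bhatia, On the exponential metric increasing property. \emph{Linear Algebra Appl.} 375 (2003), 211--220.

\bibitem{Ce20} S. Cecchini, A long neck principle for Riemannian spin manifolds with positive scalar curvature. \emph{Geom. Funct. Anal.} 30 (2020), 1183--1223.

\bibitem{Ch26} H. Chen, Positive scalar curvature on foliations: leafwise band width. arXiv:2609.24786.

\bibitem{CS26} H. Chen and G. Su, Positive scalar curvature on foliations: long neck problem. arXiv:2610.10344.

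\bibitem{Co86} A. Connes, Cyclic cohomology and the transverse fundamental class of a foliation. In \emph{Geometric Methods in Operator Algebras (Kyoto, 1983)}, Pitman Res. Notes Math. Ser. 123, Longman, 1986, 52--144.

\bibitem{Gr96} M. Gromov, Positive curvature, macroscopic dimension, spectral gaps and higher signatures. In \emph{Functional Analysis on the Eve of the 21st Century, Vol. II}, Progr. Math. 132, Birkh\"auser, 1996, 1--213.

\bibitem{Gr23} M. Gromov, Four lectures on scalar curvature. arXiv:1908.10612.

\bibitem{GL83} M. Gromov and H. B. Lawson, Positive scalar curvature and the Dirac operator on complete Riemannian manifolds. \emph{Publ. Math. IH\'ES} 58 (1983), 83--196.

\bibitem{LM89} H. B. Lawson and M.-L. Michelsohn, \emph{Spin Geometry}. Princeton Univ. Press, 1989.

\bibitem{L63} A. Lichnerowicz, Spineurs harmoniques. \emph{C. R. Acad. Sci. Paris} 257 (1963), 7--9.

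\bibitem{LZ01} K. Liu and W. Zhang, Adiabatic limits and foliations. arXiv:math/9912223.

\bibitem{SWZ} G. Su, X. Wang and W. Zhang, Nonnegative scalar curvature and area decreasing maps on complete foliated manifolds. arXiv:2104.03472.

\bibitem{SY} G. Su and Z. Yi, Leafwise positive scalar curvature and the Rosenberg index. arXiv:2502.02325.

\bibitem{SZ} G. Su and W. Zhang, Positive scalar curvature on foliations: the noncompact case. arXiv:1905.12919.

\bibitem{YZ} J. Yu and W. Zhang, Positive scalar curvature and the Euler class. arXiv:1702.04951.

\bibitem{Z17} W. Zhang, Positive scalar curvature on foliations. \emph{Ann. of Math.} 185 (2017), 1035--1068.

\bibitem{Z19} W. Zhang, Positive scalar curvature on foliations: the enlargeability. arXiv:1703.04313.

\end{thebibliography}

\end{document}
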